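\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{num}[thm]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AD}{\mathcal{AD}}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\smd}{\underline{\mathrm{mod}}\,}
\newcommand{\gmd}{\mathrm{grmod}\,}
\newcommand{\sgmd}{\underline{\mathrm{grmod}}\,}
\newcommand{\inj}{\mathrm{inj}\,}

\title[Koszul duality and BGG correspondence]{A short proof of Koszul
duality and the BGG correspondence for Koszul DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Koszul DG algebra whose trivial module is compact, and
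let $E$ be its Ext-algebra. The minimal semifree resolution of the
trivial $A$-module is shown to be, as it stands, an injective
resolution of the simple $E$-module. The Koszul equivalence, the
Koszul duality and the BGG correspondence of He and Wu are deduced
from this by taking socles. The proof needs no bar or cobar
construction, coderived category, $A_\infty$-structure or weight
structure.
\end{abstract}

\maketitle

\section*{Introduction}

Manin \cite{Ma} asked for a notion of Koszulity for differential
graded (DG) algebras. He and Wu \cite{HW} proposed the following one.
Let $A=\bigoplus_{n\ge0}A^n$ be a cochain DG algebra over a field $k$
which is \emph{connected}, that is, $A^0=k$. Then $A$ is
\emph{Koszul} if ${}_Ak$ has a minimal semifree resolution $P$ with a
semibasis in degree zero. When the differential of $A$ vanishes, this
is the Koszulity of \cite{Pr,BGS}.

The correspondence of Bernstein, Gelfand and Gelfand \cite{BGG}
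describes the bounded derived category of a projective space by
stable graded modules over an exterior algebra. It was extended to
noncommutative Koszul AS-regular algebras by J{\o}rgensen \cite{Jo}
and by Mart\'{\i}nez Villa and Saor\'{\i}n \cite{MS}, and to Koszul DG
algebras by He and Wu. The latter derive it from a Koszul duality
between $A$ and $E=\Ext_A^*({}_Ak,{}_Ak)$. They filter $P$ to show
that $E$ is local, replace $A$ by the cobar construction of $E^*$,
apply Lef\`evre-Hasegawa's equivalence between derived and coderived
categories \cite{Le}, and then compare the coderived category of
$E^*$ with the derived category of $E$. This route is taken again in
\cite{MYH}.

Koszul dualities that do not assume Koszulity are also known; see
\cite{LPWZ} for Adams connected $A_\infty$-algebras, \cite{Av} for an
approach by twisting maps, and \cite{GS} for ring spectra. The closest
to our subject are those of Keller and Nicol\'as \cite{KN} and of
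Fushimi \cite{Fu}, which rest on weight structures. They cover a much
larger class of DG algebras, and concern modules with degreewise
finite cohomology.

The purpose of this paper is to prove the three main theorems of
\cite{HW} directly. For degree reasons there are no homotopies between
endomorphisms of $P$. So $E$ acts on $P$ itself, and $P=A\otimes E^*$
is an injective resolution of ${}_Ek$. More generally $M\otimes_AP$ is
a complex of injective $E$-modules whose socle is $M$, and the
theorems follow from this formula.

Section 1 collects the standard facts we use. In Section 2 we
establish the formula and obtain the first theorem (Theorem
\ref{thm:ext}).

\medskip
\noindent{\bf Theorem} [Double Ext-algebra]. If $A$ is a Koszul DG
algebra and ${}_Ak$ is compact, then $H(A)$ and $\Ext_E^*({}_Ek,{}_Ek)$
are isomorphic graded algebras.
\medskip

In Section 3 we show that $-\otimes_AP$ is an equivalence (Theorems
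\ref{thm:equiv} and \ref{thm:dual}).

\medskip
\noindent{\bf Theorem} [Koszul equivalence and duality]. Under the same
hypotheses, the triangulated categories $\D^+(E)$ and
$\D^+_{dg}(A^{op})$ are equivalent, and the triangulated categories
$\D^b(\md E^{op})$ and $\D^c(A^{op})$ are dual.
\medskip

Here $\D^+(E)$ and $\D^+_{dg}(A^{op})$ are the bounded below derived
categories of all left $E$-modules and of all right DG $A$-modules,
and $\D^c(A^{op})$ consists of the compact right DG modules. We write
$\md E$ and $\md E^{op}$ for the finitely generated left and right
$E$-modules.

Section 4 treats AS-regular algebras (Proposition \ref{prop:frob} and
Theorem \ref{thm:bgg}).

\medskip
\noindent{\bf Theorem} [BGG correspondence]. If $A$ is an AS-regular
Koszul DG algebra, then $E$ is Frobenius, and the triangulated
category $\D^c(A^{op})/\D_{fd}(A^{op})$ is equivalent to $\smd E$ and
dual to $\smd E^{op}$.
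\medskip

Here underlining denotes the stable category, and $\D_{fd}(A^{op})$
consists of the right DG modules of finite dimensional total
cohomology. Section 5 adds an Adams grading, which is the setting
containing the classical correspondence.

The statements above are due to He and Wu; only the proof is offered
as new, and its ingredients have clear precedents. The model is the
Koszul complex of an ordinary Koszul algebra, which is a free
resolution over the algebra and an injective resolution over its dual
\cite{Pr,BGG,BGS}. Our functor $-\otimes_AP$ is a form of the twisted
tensor product used in \cite{Le,HW}. Regarding a resolution of $k$ as
a bimodule is the Morita theoretic approach of \cite[\S10]{Ke} and
\cite{DGI}. The absence of homotopies between DG modules generated in
degree zero underlies Schn\"urer's description of a heart in
$\D^c(A^{op})$ \cite{Sc}, and the trivial module is related to the
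injective objects of that heart in \cite{Fu}.

\section{Preliminaries}

We work over a field $k$ and write $\otimes=\otimes_k$ and
$W^*=\Hom_k(W,k)$. The letter $A$ denotes a connected DG algebra; its
components may be infinite dimensional. Modules are left modules, and
right modules are regarded as modules over the opposite algebra. For
DG modules or complexes, $\Hom$ is the total Hom complex and
$\Ext^n(M,N)$ is the space of morphisms $M\to N[n]$ in the derived
category. The product in an Ext-algebra is composition.

\begin{num}\label{facts}{\bf Standard facts.}
Besides the basic formalism of derived categories, we use only the
following.

(a) If $P$ is a semifree DG $A$-module, then $\Hom_A(P,-)$ and
$-\otimes_AP$ preserve quasi-isomorphisms and compute the derived
functors \cite[\S6]{FHT}. The same holds for $\Hom_E(-,I)$ if $I$ is a
bounded below complex of injective modules over a ring $E$, and
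$\D^+(E)$ is equivalent to the homotopy category of these complexes
\cite[\S10.4]{We}.

(b) The compact objects of the derived category of $A$ form the thick
subcategory generated by $A$ \cite[\S5.3]{Ke}.

(c) For a finite dimensional algebra $E$, let $\D^b(\inj E)$ consist
of the objects of $\D^+(E)$ isomorphic to bounded complexes of finite
dimensional injective modules. If $E$ is self-injective, there is a
triangle equivalence $\smd E\simeq\D^b(\md E)/\D^b(\inj E)$
\cite[Theorem 2.1]{Ri}. The same is true for graded modules over a
graded $E$; see \cite{KV}. As in \cite{HW}, this serves only to
identify the quotient in the last step of the BGG correspondence.
\end{num}

The next two lemmas are well known. We include their proofs for
completeness.

\begin{lem}\label{lem:trunc}
A right DG $A$-module $N$ with bounded below cohomology has a bounded
below DG submodule $M$ such that $M\hookrightarrow N$ is a
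quasi-isomorphism.
\end{lem}

\begin{proof}
Suppose $H^i(N)=0$ for $i<n$, and write $N^n=d(N^{n-1})\oplus C$ as a
vector space. Since $A$ is connected, $M=C\oplus N^{>n}$ is a DG
submodule. The quotient $\cdots\to N^{n-1}\to d(N^{n-1})\to0$ is
acyclic.
\end{proof}

Hence the derived category $\D^+_{dg}(A^{op})$ of bounded below right
DG modules may be identified with the full subcategory of the
unbounded derived category formed by the modules with bounded below
cohomology. This subcategory is thick, so it contains $\D^c(A^{op})$.

Now let $E$ be a finite dimensional local algebra with radical $J$ and
$E/J=k$. For a module or complex $X$ put
$\soc X=\{x\in X\mid Jx=0\}=\Hom_E(k,X)$. As $J$ is nilpotent, every
module is an essential extension of its socle. The left module
$E^*=(E_E)^*$ has the one dimensional socle $(E/J)^*$. For any vector
space $W$, the module $W\otimes E^*\cong\Hom_k(E,W)$ is injective, with
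socle $W\otimes\soc E^*$.

\begin{lem}\label{lem:soc}
For $X\in\D^+(E)$, the graded space $\Ext_E^*(k,X)$ vanishes if and
only if $X=0$. It is finite dimensional if and only if
$X\in\D^b(\inj E)$.
\end{lem}

\begin{proof}
Both ``if'' parts are clear. For the converses we pass to a minimal
resolution. Take a bounded below injective resolution $K$ of $X$ and
write $K^n=U^n\oplus C^n$, where $U^n$ is an injective hull of the
module of $n$-cocycles. The modules $C^n\oplus d(C^{n-1})$ are
injective and form an acyclic subcomplex, so the quotient $I$ is again
an injective resolution of $X$. The surjection $U^n\to I^n$ splits and
$\soc U^n$ consists of cocycles, so $d$ vanishes on $\soc I$.
Therefore $\soc I^n=\Ext^n_E(k,X)$ and
$I^n\cong\Ext_E^n(k,X)\otimes E^*$.
\end{proof}

\section{The Ext-algebra and the minimal resolution}

In Sections 2--4, $A$ is a Koszul DG algebra and
$E=\Ext_A^*({}_Ak,{}_Ak)$. Fix a semifree resolution
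$\varepsilon:P\to{}_Ak$ with a semibasis in degree zero, and put
$V=P^0$. Then $P=A\otimes V$ as a graded $A$-module. Since $P^{-1}=0$,
the cocycles in $V$ form a line $kv=H(P)$.

\begin{prop}\label{prop:E}
{\rm(i)} $E$ is the algebra of DG module endomorphisms of $P$, and it
acts on $P=A\otimes V$ through the factor $V$. The map
$e\mapsto\varepsilon e|_V$ is an isomorphism of right $E$-modules
$E\to V^*$.

{\rm(ii)} $E$ is local with residue field $k$, and its radical $J$
annihilates $v$.

{\rm(iii)} If ${}_Ak$ or $k_A$ is compact, then $\dim E<\infty$.
\end{prop}

\begin{proof}
(i) Composition with $\varepsilon$ is a quasi-isomorphism
\[
\Hom_A(P,P)\longrightarrow\Hom_A(P,k)=V^*.
\]
The target is concentrated in degree zero, and the source vanishes in
negative degrees. Hence $E=H(\Hom_A(P,P))$ is the algebra of
$0$-cocycles of $\Hom_A(P,P)$, and it maps bijectively onto $V^*$. This
map commutes with precomposition by elements of $E$. An $A$-linear map
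$e$ of degree zero preserves $V$ and satisfies
$e(a\otimes w)=a\otimes ew$.

(ii) Define an algebra map $\chi:E\to k$ by $ev=\chi(e)v$. If
$\chi(e)\ne0$, then $e$ is a quasi-isomorphism, so it is invertible in
$E$, the endomorphism algebra of $P$ in the derived category. Thus $E$
is local with radical $\ker\chi$.

(iii) By \ref{facts}(b), the derived tensor product of $k$ with a
compact module, on either side, has finite dimensional cohomology.
Apply this to $k\otimes^L_Ak=k\otimes_AP=V$.
\end{proof}

Compactness is used only through (iii). We therefore state the
theorems for $\dim E<\infty$, which covers the hypotheses in the
Introduction. For a right DG $A$-module $M$, the action of $E$ on $P$
makes $M\otimes_AP$ a complex of left $E$-modules.

\begin{prop}\label{prop:key}
Assume $\dim E<\infty$. Then $V\cong E^*$. For every right DG
$A$-module $M$, the complex $M\otimes_AP$ consists of injective
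$E$-modules, and
\begin{equation}\label{eq:soc}
M\longrightarrow\soc(M\otimes_AP),\qquad m\longmapsto m\otimes v,
\end{equation}
is an isomorphism of complexes. The map $k\to P$, $1\mapsto v$, is an
injective resolution of ${}_Ek$.
\end{prop}

\begin{proof}
Dualizing Proposition \ref{prop:E}(i) gives $V\cong E^*$ as left
$E$-modules. So $\soc V$ is one dimensional, and it equals $kv$ because
$Jv=0$. Hence $(M\otimes_AP)^n=M^n\otimes V$ is injective with socle
$M^n\otimes v$. The map \eqref{eq:soc} commutes with the differentials
since $dv=0$. For the last assertion take $M=A$ and recall that
$H(P)=kv$.
\end{proof}

Keep the assumption $\dim E<\infty$, and let $I$ be a bounded below
complex of injective $E$-modules. Then $\Hom_E(P,I)$ is a right DG
$A$-module by $(fa)(p)=f(ap)$. Applying $\Hom_E(-,I)$ to $k\to P$, we get
a quasi-isomorphism of complexes of vector spaces
\begin{equation}\label{eq:ev}
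\Hom_E(P,I)\longrightarrow\soc I,\qquad f\longmapsto f(v).
\end{equation}

\begin{thm}[Double Ext-algebra]\label{thm:ext}
Assume $\dim E<\infty$. For every bounded below right DG $A$-module
$M$, the morphism of DG modules
\[
\eta_M:M\longrightarrow\Hom_E(P,M\otimes_AP),\qquad
\eta_M(m)(p)=m\otimes p,
\]
is a quasi-isomorphism. In particular $H(A)\cong\Ext_E^*({}_Ek,{}_Ek)$
as graded algebras.
\end{thm}

\begin{proof}
The composite of $\eta_M$ with the quasi-isomorphism \eqref{eq:ev} for
$I=M\otimes_AP$ is the isomorphism \eqref{eq:soc}. This proves the
first assertion. The map $\eta_A:A\to\Hom_E(P,P)$ is the action of $A$
on $P$, so it is a morphism of DG algebras. The cohomology algebra of
its target is $\Ext_E^*(k,k)$, because $P$ is an injective resolution
of ${}_Ek$.
\end{proof}

\begin{exa}
Let $A=k[x]$ with $|x|=1$ and $d=0$. Then $P=Av\oplus Aw$ with $dw=xv$,
and $E=k[t]/(t^2)$ with $tw=v$ and $tv=0$. Read degree by degree, $P$ is
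the injective resolution $E^*\to E^*\to\cdots$ of ${}_Ek$ with
differentials $\pm t$. For $M=k[x,x^{-1}]$ the complex $M\otimes_AP$ is
acyclic, which explains why the next section deals with bounded below
modules.
\end{exa}

\section{Koszul duality}

\begin{thm}[Koszul equivalence]\label{thm:equiv}
Assume $\dim E<\infty$. Then
\[
\Phi=\RHom_E(P,-):\D^+(E)\;\rightleftarrows\;
\D^+_{dg}(A^{op}):-\otimes_AP=\Psi
\]
are mutually quasi-inverse triangle equivalences. They satisfy
\begin{equation}\label{eq:values}
\Psi(A_A)\cong{}_Ek,\qquad\Psi(k_A)\cong E^*,\qquad
H(\Phi X)\cong\Ext_E^*(k,X).
\end{equation}
\end{thm}

\begin{proof}
Represent the objects of $\D^+(E)$ by bounded below complexes $I$ of
injectives, so that $\Phi I=\Hom_E(P,I)$. The formulas
\eqref{eq:values} follow from $\Psi(A)=P$, $\Psi(k)=V$ and
\eqref{eq:ev}. In particular $\Phi I$ has bounded below cohomology. The
functor $\Psi$ preserves quasi-isomorphisms and lower bounds. So both
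triangle functors are well defined, and $\eta:\mathrm{id}\to\Phi\Psi$
is an isomorphism by Theorem \ref{thm:ext}.

It remains to see that the natural evaluation map
$\theta:\Hom_E(P,I)\otimes_AP\to I$ is a quasi-isomorphism. Choose
$M\subseteq\Hom_E(P,I)$ as in Lemma \ref{lem:trunc}. By \ref{facts}(a)
it suffices to treat the restriction $g:M\otimes_AP\to I$ of $\theta$.
Under \eqref{eq:soc}, the map induced by $g$ on socles is
\[
M\hookrightarrow\Hom_E(P,I)\longrightarrow\soc I,\qquad f\longmapsto f(v),
\]
which is a quasi-isomorphism by \eqref{eq:ev}. Thus the cone of $g$ is
a bounded below complex of injectives with acyclic socle. By Lemma
\ref{lem:soc} it is acyclic.
\end{proof}

\begin{thm}[Koszul duality]\label{thm:dual}
Assume $\dim E<\infty$. Then $\Phi$ restricts to triangle equivalences
\[
\D^b(\md E)\simeq\D^c(A^{op})\qquad\text{and}\qquad
\D^b(\inj E)\simeq\D_{fd}(A^{op}).
\]
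In particular $\D_{fd}(A^{op})\subseteq\D^c(A^{op})$. The functor
$Y\mapsto\Phi(Y^*)$ is a duality of triangulated categories from
$\D^b(\md E^{op})$ to $\D^c(A^{op})$ which sends $k_E$ to $A_A$ and
$E_E$ to $k_A$.
\end{thm}

\begin{proof}
Inside $\D^+(E)$, the category $\D^b(\md E)$ consists of the complexes
of finite dimensional total cohomology. It is the thick subcategory
generated by the unique simple module $k$. Since $\Phi(k)\cong A$, the
first equivalence follows from \ref{facts}(b). The second follows from
Lemma \ref{lem:soc} and the last formula in \eqref{eq:values}. Finally,
$(-)^*$ is a duality from $\D^b(\md E^{op})$ to $\D^b(\md E)$, and the
images of $k_E$ and $E_E$ are given by \eqref{eq:values}.
\end{proof}

\section{BGG correspondence}

A connected DG algebra $A$ is \emph{right AS-regular} if $k_A$ is
compact and $\RHom_{A^{op}}(k,A)$ is a shift of $k$, that is,
$\Ext^*_{A^{op}}(k,A)$ is one dimensional. It is \emph{AS-regular} if
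$A$ and $A^{op}$ are both right AS-regular. One side will suffice for
us. An algebra $E$ is \emph{Frobenius} if it is finite dimensional and
$E\cong E^*$ as left modules.

\begin{prop}\label{prop:frob}
The Koszul DG algebra $A$ is right AS-regular exactly when $E$ is
Frobenius.
\end{prop}

\begin{proof}
Either condition implies $\dim E<\infty$, the first by Proposition
\ref{prop:E}(iii). So Theorem \ref{thm:equiv} gives
\[
\Ext^*_{A^{op}}(k,A)\cong\Ext_E^*(E^*,k).
\]
The degree zero part of the right hand side is the dual of
$E^*/JE^*\ne0$. If $A$ is right AS-regular, it follows that $E^*/JE^*$
is one dimensional. Then $E^*$ is a cyclic module of dimension
$\dim E$, so $E^*\cong E$. Conversely, if $E^*\cong E$, the right hand
side is $k$, and $k_A$ is compact by Theorem \ref{thm:dual}.
\end{proof}

\begin{thm}[BGG correspondence]\label{thm:bgg}
If the Koszul DG algebra $A$ is right AS-regular, then the triangulated
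category $\D^c(A^{op})/\D_{fd}(A^{op})$ is equivalent to $\smd E$ and
dual to $\smd E^{op}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:frob}, $E$ is finite dimensional and
self-injective. Theorem \ref{thm:dual} and \ref{facts}(c) give
\[
\D^c(A^{op})/\D_{fd}(A^{op})\simeq\D^b(\md E)/\D^b(\inj E)\simeq\smd E.
\]
The exact duality $(-)^*$ between $\md E$ and $\md E^{op}$ preserves
the projective-injective modules, so it induces a duality of the
triangulated stable categories.
\end{proof}

\section{The Adams connected case}

Let $A=\bigoplus A^i_j$ be a DG algebra with a second grading $j$, the
\emph{Adams grading}, which the differential preserves. Suppose that
$A$ is \emph{Adams connected}: $A^0_0=k$, and every other nonzero
component has $i,j>0$. In this section modules are Adams graded,
$\Hom$, $\Ext$ and $(-)^*$ denote the direct sums of their homogeneous
parts, and thick subcategories are closed under the Adams shift. We
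write $\AD$ for the resulting derived categories of DG modules, and
$\gmd E$ for the finitely generated graded $E$-modules. Following
\cite[\S6]{HW}, call $A$ \emph{Koszul} if $E=\Ext_A^*(k,k)$ lies in
cohomological degree zero. Right AS-regularity is defined as in
Section 4.

\begin{thm}\label{thm:adams}
Let $A$ be Adams connected and Koszul. If ${}_Ak$ or $k_A$ is compact,
then $\AD^c(A^{op})$ is equivalent to $\D^b(\gmd E)$ and dual to
$\D^b(\gmd E^{op})$. If $A$ is right AS-regular, then $E$ is Frobenius,
and $\AD^c(A^{op})/\AD_{fd}(A^{op})$ is equivalent to $\sgmd E$ and dual
to $\sgmd E^{op}$.
\end{thm}

\begin{proof}
Start with $A\to k$ and, for $j=1,2,\dots$ in turn, adjoin free
generators of Adams degree $j$ which kill a basis of the cohomology in
Adams degree $j$. Since $A$ is Adams connected, the result is a
semifree resolution $P=A\otimes V$ of ${}_Ak$ with
$d(P)\subseteq A^{\ge1}P$. Then $\Hom_A(P,k)=V^*$ has zero differential,
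so Koszulity forces $V$ to lie in cohomological degree zero.

The proofs in Sections 1--4 now apply to $P$. Indeed, $v$ has Adams
degree zero, so the maps \eqref{eq:soc}, \eqref{eq:ev}, $\eta$ and
$\theta$ preserve the Adams grading. The complements and injective
hulls in Lemmas \ref{lem:trunc} and \ref{lem:soc} are chosen graded.
The ideal $\ker\chi$ is the part of $E$ of negative Adams degree, which
is nilpotent as $\dim E<\infty$. In Proposition \ref{prop:frob} the
generator of $E^*$ is chosen homogeneous, so that $E^*$ is an Adams
shift of $E$.
\end{proof}

The classical correspondence is recovered as in \cite[\S6]{HW}. Let $R$
be a noetherian Koszul AS-regular algebra, and let $A$ be $R$ with
$R_i$ placed in bidegree $(i,i)$ and $d=0$. Moving $M^i_j$ to
cohomological degree $i-j$ turns right DG $A$-modules into complexes of
graded right $R$-modules, and identifies $\AD^c(A^{op})$ with
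$\D^b(\gmd R^{op})$. By \cite{Mi}, the quotient in Theorem
\ref{thm:adams} becomes $\D^b(\mathrm{qgr}\,R^{op})$, where
$\mathrm{qgr}\,R^{op}$ is $\gmd R^{op}$ modulo the finite dimensional
modules. The algebra $E$ is the Yoneda algebra of $R$ with its grading
reversed. Thus $\sgmd\Ext_R^*(k,k)\simeq\D^b(\mathrm{qgr}\,R^{op})$, as
in \cite{MS} and, for polynomial algebras, in \cite{BGG}.

\end{document}
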